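# From random regular graphs to local disorder: exact critical behavior of a localization transition in Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson model on random regular graphs (RRG) is the standard solvable proxy for the many-body localization (MBL) transition. Its critical exponents violate the Harris bound, so they cannot describe a chain with local disorder. We solve the transition in a family of spin chains whose Fock-space graph is a regular tree and whose disorder has a finite range $k$. The sign of one Lyapunov exponent determines the phase. For every $k$ the critical behavior is of infinite-randomness type, and we derive its scaling functions in closed form. For Cauchy disorder, we solve the nearest-neighbor chain explicitly and find $\nu=2$. We also prove that the RRG phase boundary is recovered as $k\to\infty$.

**Keywords:** Anderson localization, random regular graphs, many-body localization, Harris criterion, infinite randomness

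## 1. Introduction

Anderson localization [1] extends to interacting systems as many-body localization [2]. The latter can be viewed as a hopping problem on a graph of many-body configurations. Approximating this graph by a tree [3] leads to the Anderson model on a Bethe lattice or an RRG, whose analogies with MBL were reviewed by Tikhonov and Mirlin [4].

For branching number $m$, the RRG transition occurs at $m\Lambda=1$, where $\Lambda$ is the largest eigenvalue of a linear integral operator [5], denoted $\lambda_{1/2}$ in Ref. [4]. The critical point is localized, so the inverse participation ratio (IPR) jumps there. The correlation volume, defined by $\ln N_\xi=\langle-\ln \operatorname{Im}G\rangle$, diverges as $\ln N_\xi\sim(W_c-W)^{-1/2}$, which corresponds to $\nu=1/2$. See Ref. [6] for rigorous results on the two phases and Ref. [7] for a current account.

Reference [4] also identifies where the analogy ends. The RRG model has an independent random energy for every configuration, while a chain of length $L$ has only $O(L)$ random parameters. For such a chain the Harris bound $\nu\ge2$ [8] excludes the RRG exponent. What replaces it has been studied by phenomenological renormalization [9] and by self-consistent and numerical treatments of Fock-space correlations [10].

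Two lines of work are closest to ours. Jobst, Warzel, Altland and Pollmann [11] introduced a constrained spin chain in a random field whose Fock-space graph is exactly a tree. They located its transition numerically and proved a localization bound; the spectral transition is studied further in Ref. [12]. We use a kinetic term of the same kind, with different disorder.

Earlier, Froese, Hasler and Spitzer [13] proved weak-disorder delocalization on a binary tree with two random energies per level. Localization results for such trees followed in Ref. [14]. This is the geometry of our case $k=1$, $m=2$. For $k=1$ the recursion is a random composition of Blaschke products, where a related synchronization transition is known [15]. To our knowledge, the critical exponents and scaling functions of these quantum models have not been derived.

We obtain them for chains with disorder of any finite range $k$, which reduce to the Bethe-lattice model at $k=\infty$. The results involve a Lyapunov exponent $\lambda(E,W)$ and a variance $\sigma^2(E,W)>0$.

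- **(i)** The system is localized for $\lambda<0$ and delocalized for $\lambda>0$.
- **(ii)** Finite-size scaling is governed by $\xi=\sigma^2/\lambda^2$. The Harris bound always holds, and $\nu=2$ at any simple zero of $\lambda$. We prove that the zero is unique and simple for $k=1$, $m=2$, $E=0$ with Cauchy disorder.
- **(iii)** The correlation volume obeys $\ln N_\xi\simeq\sigma^2/2\lambda$. At a simple zero its exponent is therefore $1$ rather than $1/2$.
- **(iv)** The critical point is not localized. The IPR vanishes continuously, and excitations spread as $\ln^2t$.
- **(v)** For Cauchy disorder and large $k$, the sign of $\lambda$ is that of $m\Lambda-1$.

The scaling forms are those of Sinai's walk [16] and of the random transverse-field Ising chain [17]. Here they follow from the quantum recursion through an exact coupling between its complex and real solutions.

Section 2 constructs this coupling. Section 3 derives (i)–(iv), and Section 4 derives (v).

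## 2. A spin chain with a tree in Fock space

### 2.1. Model and recursion relation

Each site $x\ge1$ has states $s_x\in\{0,1,\dots,m\}$, with $m\ge2$, where $0$ means empty. Sites $x\le0$ are frozen in state $1$. With $\Pi_x$ the projector on nonempty states, the Hamiltonian is

$$
H=-\sum_{x\ge1}\sum_{s=1}^m\Pi_{x-1}\big(|s\rangle\langle0|+|0\rangle\langle s|\big)_x(1-\Pi_{x+1})
+\sum_{x\ge0}\epsilon_x(s_{x-k+1},\dots,s_x)(1-\Pi_{x+1}).\tag{1}
$$

The energy $\epsilon_x(a)$ vanishes if the word $a$ contains a $0$. For $a\in\{1,\dots,m\}^k$, the variables $\epsilon_x(a)/W$ are independent with density $\gamma$. We assume that $\gamma$ is positive and continuously differentiable, has a finite moment of some positive order, and satisfies $\int(1+\epsilon^2)\gamma'^2/\gamma<\infty$. Gaussian and Cauchy distributions qualify.

The configurations reachable from the vacuum $|\varnothing\rangle$ are words $s_1\dots s_n$ followed by empty sites. We call $n$ the position of the front. These configurations form a tree with branching number $m$. Up to depth $k$, all vertices of the tree have independent energies. Nevertheless, $H$ is local and has only $m^k$ random parameters per site.

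Let $z=E+i\eta$. The Green function at the root of a subtree depends only on its level $x$ and its last $k$ letters $a$. As a vector indexed by $a$, it obeys

$$
g_x=\frac1{\epsilon_x-z-Dg_{x+1}},\qquad (Dv)(a)=\sum_{s=1}^m v(a_2,\dots,a_k,s).\tag{2}
$$

Products and quotients of vectors are taken componentwise. Note that $D\mathbf 1=m\mathbf 1$ and that every entry of $D^k$ equals one. The imaginary part $y_x=\operatorname{Im}g_x$ satisfies

$$
y_x=|g_x|^2(\eta+Dy_{x+1}).\tag{3}
$$

The vacuum Green function is $G=\langle\varnothing|(H-z)^{-1}|\varnothing\rangle=g_0(a_0)$, with $a_0=(1,\dots,1)$.

We consider two settings. In the *infinite chain*, $\eta>0$ and $L$ is an auxiliary level that we may choose freely. In the *open chain*, $\eta=0$ and an absorbing end imposes $g_L=i\mathbf 1$, so that $\operatorname{Im}G$ is proportional to the transmission.

Constants $C,c>0$ may depend on $m,k,\gamma$. They are uniform for $0\le\eta\le1$ and for $(E,W)$ in compact sets with $W>0$. Except in Section 4, $\|\cdot\|$ is the maximum norm or its operator norm.

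### 2.2. Real solution

For $\zeta$ in the upper half-plane, Cauchy$(\zeta)$ denotes the Cauchy law with center $\operatorname{Re}\zeta$ and half-width $\operatorname{Im}\zeta$. We use the invariance behind the Lloyd model [18]. Let a real rational function $F$ map a product of upper half-planes into the upper half-plane. If its arguments are independent Cauchy$(\zeta_j)$ variables, its value is Cauchy$(F(\zeta_1,\zeta_2,\dots))$. This follows from Poisson's formula applied to $e^{i\theta F}$ with $\theta>0$.

Introduce independent standard Cauchy variables $u_x(a)$, and define

$$
r_L=\operatorname{Re}g_L+u_Ly_L,\qquad r_x=\frac1{\epsilon_x-E-\eta u_x-Dr_{x+1}}\quad(x<L).\tag{4}
$$

This real solution has two descriptions, for any disorder density $\gamma$. With all variables random, $r_x$ is a Markov chain running toward the origin. With the disorder fixed, $r_x(a)$ is Cauchy$(g_x(a))$.

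Set $d_x=|g_x-r_x|^2/y_x$. By the second description, each component of $d_x/y_x$ is distributed as $1+u^2$, with $u$ standard Cauchy. In particular $d_x\ge y_x$.

Subtracting Eqs. (2) and (4) gives $g_x-r_x=g_xr_x[\eta(i-u_x)+D(g_{x+1}-r_{x+1})]$. Equation (3) and the Cauchy–Schwarz inequality then yield

$$
d_x\le r_x^2\big[\eta(1+u_x^2)+Dd_{x+1}\big].\tag{5}
$$

This is a form of Julia's lemma; related hyperbolic estimates are used in Ref. [13]. The inequality is linear, and it holds even when $y_x$ is large.

Define

$$
M_{x,n}=\prod_{j=x}^{n-1}\big(\operatorname{diag}(r_j^2)D\big),\qquad Z_{x,n}=\ln\|M_{x,n}\|,\qquad S_n=Z_{0,n},\tag{6}
$$

with $j$ increasing from left to right. Let $\chi_x=\ln m+\max_a|\ln r_x(a)^2|$, and let $\chi_I$ be its sum over an interval $I$. For $x\le j\le n$ and any vector $v\ge0$,

$$
|Z_{x,n}-Z_{x,j}|\le\chi_{[j,n)},\tag{7}
$$

$$
0\le Z_{x,j}+Z_{j,n}-Z_{x,n}\le2\chi_{[j,j+k)\cap[j,n)},\tag{8}
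$$

$$
\ln\|M_{x,n}v\|\ge Z_{x,n}+\ln\|v\|-2\chi_{[n-k,n)\cap[x,n)}.\tag{9}
$$

Indeed, the factor at level $j$ maps $\mathbf 1$ to a vector with components between $e^{-\chi_j}$ and $e^{\chi_j}$, which gives Eq. (7). A product of $k$ consecutive factors has all entries between $e^{-\chi_I}$ and $e^{\chi_I}$. Applying this at the left end of $M_{j,n}$ gives Eq. (8), and at the right end of $M_{x,n}$ gives Eq. (9). For fewer than $k$ factors, use the bounds on row sums and the fact that each column has a nonzero entry.

### 2.3. Fluctuations of the real solution

Because the potential has a bounded density,

$$
\mathbb P(|r_x(a)|>K\mid r_{x+1})\le C/K,
$$

and the same bound holds for $g_x$. Call an initial value admissible if $\mathbb P(\|r_L\|>K)\le CK^{-\alpha}$, where $0<\alpha\le1/2$ is fixed and small. The choice (4) is admissible in both settings. Applying the tail bounds also to $1/r_x$ shows that the $\chi_x$ have uniformly exponential tails.

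We claim that there are numbers $\lambda$ and $\sigma>0$, depending only on the law of $\epsilon-E-\eta u$, with the following properties. First,

$$
\mathbb P\Big(\max_{j\le n}|S_j-\lambda j|>h\Big)\le Cn^2/h^4\qquad(n\le L).\tag{10}
$$

Second, if $\ell\to\infty$ and the parameters converge with $\lambda\ell/\sigma^2\to\mu$, then

$$
\ell^{-1}S_{\lfloor s\ell^2/\sigma^2\rfloor}\Rightarrow B(s)\tag{11}
$$

on bounded intervals within the chain. Here $B$ is Brownian motion with unit variance and drift $\mu$. Third, $\sigma$ is continuous in all parameters, while $\lambda$ is Lipschitz in $(E,W)$ and shifts by $O(\eta^{1/4})$ when $\eta$ is switched on.

*Mixing.* From any $r_{x+1}$, the vector $r_x$ lies in a fixed compact set with probability at least $1/2$. From that set, $r_{x-1}$ has density at least $c$ on $[1,2]^{m^k}$. This is Doeblin's condition. The chain thus has a unique stationary law, and two copies can be coupled to merge after a time with an exponential tail.

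By Eq. (7) and Hölder's inequality, changing the admissible initial value alters all $S_n$ by at most one random variable of bounded $L^4$ norm. It therefore suffices to treat the stationary chain.

*Moments.* By Eq. (8), $\langle S_n\rangle$ is subadditive, and it is superadditive up to a constant. Hence there is a $\lambda$ with $\lambda n\le\langle S_n\rangle\le\lambda n+C$.

The coupling lets us replace any block by a stationary copy that is independent of all deeper levels, at a cost $O(1)$ in $L^4$. Thus

$$
S_{n_1+\dots+n_j}=\sum_{i=1}^jZ^{(i)}+O(j)\quad\text{in }L^4,\tag{12}
$$

where the $Z^{(i)}$ are independent and distributed as $S_{n_i}$.

Let $v_n$ and $w_n$ be the $L^2$ and $L^4$ norms of $S_n-\langle S_n\rangle$. Equation (12) gives

$$
|v_{2n}-\sqrt2\,v_n|\le C,\qquad w_{2n}\le2^{1/4}w_n+2v_n+C.
$$

Along powers of two, it follows that $v_n=\sigma\sqrt n+O(1)$ for some $\sigma\ge0$, and that $w_n\le C\sqrt n$. Binary decomposition extends the last bound to all $n$. With Eq. (8),

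$$
\big\langle|S_n-S_x-\lambda(n-x)|^4\big\rangle\le C(n-x)^2.
$$

This implies Eq. (10) and tightness in Eq. (11) [19].

*Positivity of $\sigma$.* Let $\omega_x$ be the vector of driving variables at level $x$. Replace its law by the uniform law on $[R,R+1]^{m^k}$, which has a bounded density $f$ relative to the original law. Use

$$
S_n\le Z_{0,x-1}+Z_{x-1,x}+Z_{x,x+1}+Z_{x+1,n}.
$$

The first, second and fourth terms together have mean at most $\lambda n+C$, uniformly in $R$. The mean of the third tends to $-\infty$ as $R\to\infty$, since $r_x\to0$ in probability with uniform upper tails.

For a fixed large $R$, the replacement therefore lowers $\langle S_n\rangle$ by at least $1$. Cauchy–Schwarz gives $\operatorname{Var}\langle S_n\mid\omega_x\rangle\ge1/\langle f^2\rangle$. These conditional means are independent for different $x$, so $v_n^2\ge cn$.

*Limit law.* Apply Eq. (12) to blocks whose length is a power of two of order $\ell^{3/2}$. There are $O(\ell^{1/2})$ blocks, so the errors are $o(\ell)$. Lyapunov's central limit theorem gives Eq. (11).

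*Continuity.* We follow the argument of Chayes, Chayes, Fisher and Spencer [8]. Start the chain from $r_n=0$, and compare two driving laws at Hellinger distance $\delta$. The joint laws on $n$ levels are at distance at most $C\sqrt n\,\delta$. Choose $n\asymp\delta^{-2}$ so that this distance is below $1/4$.

Both variances of $S_n$ are $O(n)$. By Cauchy–Schwarz, the two means differ by at most $Cn\delta$, so $\lambda$ changes by at most $C\delta$. Our assumptions on $\gamma$ give $\delta\le C(|\delta E|+|\delta W|)$ under changes of $E$ and $W$. Switching on $\eta$ gives $\delta^2\le C\langle\min(1,\eta|u|)\rangle\le C\sqrt\eta$. Finally, $\sigma$ is a uniform limit of the continuous functions $v_n/\sqrt n$.

From now on, $\lambda(E,W)$ and $\sigma(E,W)$ refer to $\eta=0$. The shift due to $\eta$ is negligible in every limit taken below.

### 2.4. Bounds on the local density of states

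Fix a large number $Q$ and put $K_x=(Q+x)^{2/\alpha}$. Let $\Omega$ be the event that, componentwise,

$$
|g_x|,\ |r_x|,\ 1+u_x^2,\ d_x/y_x\le K_x\quad(x\le L),\qquad |g_x|,\ |r_x|\ge K_x^{-1}\quad(x<L).
$$

A union bound gives $\mathbb P(\Omega)\ge1-C/Q$, uniformly in $L$.

Write $Y_x=\ln\|y_x\|$ and $\Delta_x=C\ln(Q+x)$. On $\Omega$, for all $x<n\le L$,

$$
Y_x\le\max\Big\{S_n-S_x+Y_n+\Delta_n,\ \ln\eta+\max_{x<j\le n}(S_j-S_x+\Delta_j)\Big\},\tag{13}
$$

$$
Y_x\ge\min\Big\{S_n-S_x+Y_n-\Delta_n,\ \min_{x\le j\le n}(S_j-S_x-\Delta_j)\Big\}.\tag{14}
$$

To prove Eq. (13), iterate Eq. (5):

$$
y_x\le d_x\le K_nM_{x,n}y_n+\eta\sum_{j=x+1}^nK_jM_{x,j}\mathbf 1.
$$

Now take norms and use Eq. (8). The sum is absorbed into $\Delta_j$ because $\sum_j(Q+j)^{-2}<1$.

To prove Eq. (14), call level $j$ *small* if $\|y_j\|\le K_j^{-2}$. At a small level, $|g_j-r_j|\le K_j^{-3/2}$, and hence $|g_j|^2/r_j^2=1+O(K_j^{-1/2})$. These errors are summable. Over any stretch of small levels, replacing $r_j^2$ by $|g_j|^2$ thus changes each entry of the matrix product by a factor between $1/2$ and $2$.

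Let $j$ be the first level in $[x,n]$ that is not small, with $j=n$ if there is none. Equation (3) gives $y_x\ge\frac12M_{x,j}y_j$. Equations (8) and (9) then give Eq. (14).

We also have, on $\Omega$,

$$
Y_x\le\Delta_x\ \ (x\le L),\qquad Y_x\ge\ln\eta-\Delta_x\ \ (x<L),\qquad |\ln y_x(a)-Y_x|\le\Delta_x\ \ (x\le L-k).\tag{15}
$$

The first two bounds are immediate. For the third, $k$ iterations of Eq. (3) show that every $y_x(a)$ agrees with $\eta+\|y_{x+k}\|$ up to a power of $K_{x+k}$.

The nonlinear recursion is thus controlled by the single walk $S_n$, with logarithmic errors.

## 3. Localization transition and critical behavior

### 3.1. Localization criterion

We show that, almost surely, the spectral measure of $|\varnothing\rangle$ is pure point on $\{E:\lambda<0\}$. On $\{E:\lambda>0\}$ it is purely absolutely continuous, with density positive almost everywhere.

Let $\lambda>0$. Summing Eq. (10) over dyadic ranges gives

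$$
\mathbb P\Big(\min_j(S_j-\lambda j/2)<-h\Big)\le C/(\lambda h)^2.
$$

Take $x=0$ and $n=L-1$ in Eq. (14). For large $L$, the first entry is positive with probability arbitrarily close to one. Since $\Delta_j\le\lambda j/2+C\ln(Q+1/\lambda)$, we obtain

$$
\mathbb P\big(\ln\operatorname{Im}G<-h-C\ln(Q+1/\lambda)\big)\le\frac C{(\lambda h)^2}+\frac CQ\tag{16}
$$

whenever $\eta\le c\lambda^4$. By Fubini's theorem, almost surely $0<\operatorname{Im}G(E+i0)<\infty$ for almost every $E$ with $\lambda>0$.

The singular part of the measure is carried by energies at which $\operatorname{Im}(Dg_1)(a_0)\to0$. Within $\{\lambda>0\}$ this set has Lebesgue measure zero, and it does not depend on $\epsilon_0(a_0)$. The spectral measure averaged over $\epsilon_0(a_0)$ is absolutely continuous. Hence the singular part vanishes there almost surely.

Let $\lambda<0$. In Eq. (13), take $x=0$ and $n=L$ so large that the first entry is below $\ln\eta$ with high probability. By Eq. (10), $\max_j(S_j+\Delta_j)$ is tight, uniformly in $L$ and in small $\eta$. Hence $\operatorname{Im}G/\eta$ is tight.

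This quantity increases as $\eta\downarrow0$, so its limit is almost surely finite. The Simon–Wolff theorem [20] states that, if this limit is finite for almost every $E$ in a set, the spectral measure is pure point on that set for almost every $\epsilon_0(a_0)$. This proves (i).

### 3.2. Critical disorder

At strong disorder, $\lambda\le\langle S_1\rangle\le C-2\ln W<0$. We now show that $\lambda>0$ at weak Cauchy disorder for $|E|<2\sqrt m$, so that a transition exists for every $k$. The argument uses the gap in Jensen's inequality, in the spirit of Ref. [21].

Let $\Gamma$ be the solution of $\Gamma=-1/(E+iW+m\Gamma)$ in the upper half-plane. Start the real chain from independent Cauchy$(\Gamma)$ variables and apply the invariance of Section 2.2. This shows that, in the stationary state, $r(a)$ is Cauchy$(\Gamma)$ and $(Dr)(a)$ is Cauchy$(m\Gamma)$. Therefore

$$
\ln m+\langle\ln r^2\rangle=\ln(m|\Gamma|^2)=-\ln\Big(1+\frac W{m\operatorname{Im}\Gamma}\Big)\ge-CW.
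$$

The vectors $v_x=M_{x,n}\mathbf 1$ satisfy $v_x=r_x^2Dv_{x+1}$. Average $\ln v_x(a)$ over $a$ and the disorder. At each step this average gains $\ln(m|\Gamma|^2)$, plus the mean logarithmic gap between the arithmetic and geometric means of the $m$ terms in $Dv_{x+1}$. That gap is at least $c$ unless the first two terms agree within a factor of two.

Fix everything except the potential $\epsilon$ of the first term. This term is proportional to $(\epsilon-U)^{-2}$, where $U$ is Cauchy$(E+m\Gamma)$. Agreement confines $|\epsilon-U|$ to an interval of the form $[d,2d]$. At least one of the events $|\epsilon|\le|U|/2$ and $|\epsilon|>4|U|$ avoids this interval. For $W\le|U|\le1$, each has probability at least $cW/|U|$. Averaging over $U$ gives

$$
\lambda\ge cW\ln(1/W)-CW>0
$$

for small $W$, with constants independent of $W$.

For $k=1$, $m=2$ and $E=0$, the exponent can be calculated. Here $\lambda=\langle\ln[r(1)^2+r(2)^2]\rangle$. Write $2\Gamma=iWq$, so that $W^2q(1+q)=2$, and write the two potentials as $W(f\pm b)$. Averaging over their common self-energy gives

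$$
\lambda=\ln q-3\ln(1+q)+2F(q),\qquad F(q)=\big\langle\ln\big|q+|b|+if\big|\big\rangle.
$$

The joint density of $f$ and $b$ is $2\pi^{-2}[1+(f+b)^2]^{-1}[1+(f-b)^2]^{-1}$. Integrating over $f$ by residues and over $b$ by partial fractions, we find

$$
F'(q)=\frac2\pi\int_0^\infty\operatorname{Re}\frac{db}{b(b-i)[1+q+(1+i)b]}
=\frac1{2(1+q)}+\frac{\frac q2-\frac2\pi\ln\frac{1+q}{\sqrt2}}{1+q^2}.
$$

Since $F(q)-\ln q\to0$ as $q\to\infty$,

$$
\lambda=-\int_q^\infty\frac{h(s)\,ds}{1+s^2},\qquad h(s)=2+\frac1s-\frac4{1+s}-\frac4\pi\ln\frac{1+s}{\sqrt2}.\tag{17}
$$

The function $h$ decreases strictly from $+\infty$ to $-\infty$, because

$$
(1+s)^2h'(s)=4-(1+1/s)^2-\tfrac4\pi(1+s)<3-\tfrac4\pi-2\sqrt{8/\pi}<0.
$$

As $q$ grows, $\lambda$ therefore rises from $-\infty$ to a maximum and then decreases to zero. It has exactly one zero, and this zero is simple. Equation (17) places it at $q_c\approx0.69$, that is, $W_c\approx1.31$.

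### 3.3. Finite-size scaling and correlation volume

We return to general $k$, $m$ and $\gamma$. In the rest of Section 3, the parameters approach a point where $\lambda=0$.

For the open chain, $Y_L=0$ and $\eta=0$. Equations (13)–(15), with $Q=L$, give

$$
\ln\operatorname{Im}G=\min_{j\le L}S_j+O(\ln L)
$$

with probability tending to one. Let $L\to\infty$ with $\lambda\sqrt L/\sigma\to\mu$. Equation (11) and the law of the Brownian minimum yield, for $v>0$,

$$
\mathbb P\big(-\ln\operatorname{Im}G<v\sigma\sqrt L\big)\to\Phi(v+\mu)-e^{-2\mu v}\Phi(\mu-v),\tag{18}
$$

where $\Phi$ is the standard normal distribution function.

The scaling variable is $\mu^2=L/\xi$, with $\xi=\sigma^2/\lambda^2$. Since $\lambda$ is Lipschitz, $\xi\ge c|W-W_c|^{-2}$. At a simple zero, such as that of Eq. (17), we have $\nu=2$ on both sides. This proves (ii).

For the infinite chain, let $\lambda\downarrow0$ with $\lambda\ln(1/\eta)\to\infty$. This includes taking $\eta\to0$ first. We claim that

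$$
\mathbb P\Big(-\frac{2\lambda}{\sigma^2}\ln\operatorname{Im}G>v\Big)\to e^{-v},\qquad
\ln N_\xi=\langle-\ln\operatorname{Im}G\rangle\simeq\frac{\sigma^2}{2\lambda}.\tag{19}
$$

Take $Q=\ell=\sigma^2/2\lambda$, so that $\mu=1/2$. For $n\le T\ell^2$ the $\eta$ term in Eq. (13) is negligible, so $Y_0\le\min_{j\le T\ell^2}S_j+o(\ell)$. As in Section 3.1, Eq. (14) gives $Y_0\ge\min_j(S_j-\Delta_j)$. By Eq. (10), levels beyond $T\ell^2$ affect this minimum with probability $O(T^{-2})$.

Hence $-Y_0/\ell\Rightarrow-\min_sB(s)$, which is exponentially distributed with mean one. Equation (16) with $h=R/\lambda$ and $Q=R^2$, together with $\mathbb P(|G|>K)\le C/K$, gives uniform integrability. The mean therefore converges as well, which proves (iii).

### 3.4. Return probability and spreading of the front

The energy-resolved distribution of the front position is

$$
p(n)=\frac\eta{\operatorname{Im}G}\sum_{|w|=n}\big|\langle w|(H-z)^{-1}|\varnothing\rangle\big|^2.
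$$

Its integral over $E$ with weight $\pi^{-1}\operatorname{Im}G$ is the distribution of the front in $e^{-iHt}|\varnothing\rangle$, averaged over time with weight $2\eta e^{-2\eta t}$. Thus $1/2\eta$ plays the role of time.

Set $Q=\ell=\ln(1/\eta)\to\infty$, with $\lambda\ell/\sigma^2\to\mu$. We first show that, for $0<v<1$,

$$
\mathbb P(-\ln\operatorname{Im}G<v\ell)\to\frac{1-e^{-2\mu v}}{1-e^{-2\mu}}.\tag{20}
$$

If $B$ rises above $1-v$ before reaching $-v$, apply Eq. (14) at that time, with $Y_n\ge-\ell-o(\ell)$. This gives $Y_0>-v\ell$. If $B$ falls below $-v$ before reaching $1-v$, Eq. (13) gives $Y_0<-v\ell$. Almost surely one of these alternatives holds with a strict margin. The right-hand side of Eq. (20) is the probability of the first.

Now $p(0)=\eta|G|^2/\operatorname{Im}G$, so $\ln p(0)=-\ell-\ln\operatorname{Im}G+o(\ell)$. At the critical point, $\ln p(0)/\ln\eta$ is therefore asymptotically uniform on $[0,1]$. In particular, $p(0)\to0$ in probability.

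The quantity $p(0)$ does not depend on $\epsilon_0(a_0)$, and it decreases as $\eta\downarrow0$. Averaging over $\epsilon_0(a_0)$ gives

$$
\frac\eta\pi\langle|G|^2\rangle\le C\langle p(0)\rangle.
$$

The $\eta\to0$ limit of the left-hand side is $\langle\sum_j|\psi_j(\varnothing)|^4\delta(E-E_j)\rangle$, the IPR resolved at the vacuum. It vanishes at the critical point. By monotonicity and Eq. (20) with $\ell=1/|\lambda|$, it also tends to zero as $\lambda\uparrow0$. The jump found on the RRG is absent.

We turn to the position of the front. Let $s_*$ be the location of the maximum of $B$ before $B$ first drops by $1$ from its running maximum. We claim that the distribution of $\sigma^2n/\ell^2$ under $p$ converges in law to a point mass at $s_*$.

Let $\widehat M$ be the product (6) with $r^2$ replaced by $|g|^2$. The flux through level $n$ is $J_n=(\widehat M_{0,n}y_n)(a_0)$. Equation (3) gives $p(n)=(J_n-J_{n+1})/J_0$. Consequently, on $\Omega$ and for $x<n$,

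$$
p(n)\le\eta e^{-Y_n+\Delta_n},\qquad
\sum_{j\ge n}p(j)\le\frac{J_n}{J_x}\le\frac{K_x^2}\eta\|\widehat M_{x,n}y_n\|.\tag{21}
$$

Realize the convergence (11) almost surely, and set $x=\lfloor s_*\ell^2/\sigma^2\rfloor$. Below, $c>0$ may depend on $B$ and on a small number $\varepsilon>0$.

Before $s_*$, every drop of $B$ is strictly smaller than $1$, and the maximum is unique. For $n\le x-\varepsilon\ell^2$, Eq. (14) on $[n,x]$ thus gives $Y_n\ge-(1-c)\ell$. By the first bound in Eq. (21), these positions carry vanishing total probability.

Next take $n=x+\lfloor\varepsilon\ell^2\rfloor$, with $\varepsilon$ so small that $B$ drops by less than $1/2$ on the corresponding interval. Apply Eq. (13) up to a time just after the drop from $s_*$ has exceeded $1$. For $x\le j\le n$, it gives

$$
Y_j+S_j-S_x\le-\ell+o(\ell).
$$

At $j=n$ the right-hand side improves to $-(1+c)\ell$, because the maximum is unique. All levels in $[x,n]$ are therefore small, and $\widehat M_{x,n}\le2M_{x,n}$. The second bound in Eq. (21) is then $e^{-c\ell+o(\ell)}$. This proves the claim and completes (iv).

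The law of $s_*$ is a classical Brownian functional [16,22]:

$$
\langle e^{-\theta s_*}\rangle=\frac{\mu\coth\mu-\mu}{\delta\coth\delta-\mu},\qquad\delta=\sqrt{\mu^2+2\theta}.\tag{22}
$$

To recall why, note that $f(s)=e^{-\mu s}\sinh\delta s$ solves $f''/2+\mu f'=\theta f$ with $f(0)=0$. The discounted probability that the running maximum advances by $h$ before a unit drop is $e^{-h\beta(\theta)}$, where $\beta(\theta)=f'(1)/f(1)$. The drop occurs at rate $\beta(0)$ per unit height. Integration over $h$ gives $\beta(0)/\beta(\theta)$.

The mean of this law is

$$
\langle s_*\rangle=\frac{e^\mu(\sinh2\mu-2\mu)}{2\mu^2\sinh\mu}.
$$

The corresponding length $\langle s_*\rangle\ell^2/\sigma^2$ equals $2\ell^2/3\sigma^2$ at criticality. It saturates at $\xi/2$ for $\mu\to-\infty$. For $\mu\to+\infty$ it behaves as $(\xi/2)\,\eta^{-2\lambda/\sigma^2}$, a Griffiths power law in time with a continuously varying exponent.

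## 4. Connection with localization on RRG

We now take Cauchy disorder and prove (v): if $m\Lambda\ne1$, then $\lambda$ has the sign of $m\Lambda-1$ for all sufficiently large $k$. In this section constants do not depend on $k$, and $\|\cdot\|$ is the Euclidean operator norm.

### 4.1. Paths of the real solution

Call two words *siblings* if they differ only in their last letter. Condition on $r_x$, and follow one of the $m^n$ paths of $n\le k$ steps from a given word toward the origin. The values of $r$ along the path obey $\rho_i=1/(e_i-\rho_{i-1})$. Here $e_i$ is the local potential minus $E$, minus the values at the $m-1$ siblings of the preceding word.

The weight of the path in $M_{x-n,x}$ is

$$
\mathcal W=\prod_{i=1}^n\rho_i^2=\phi_n^{-2},\qquad \phi_0=1,\quad\phi_1=e_1-\rho_0,\quad\phi_i=e_i\phi_{i-1}-\phi_{i-2}.
$$

Because $n\le k$, all potentials in the side branches are distinct. The $e_i$ are thus independent Cauchy variables.

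The parameters of the side branches arise by iterating $(\zeta_j)\mapsto-1/(E+iW+\sum_j\zeta_j)$. After two steps they lie in a fixed compact subset of the upper half-plane. There the shift by $iW$ makes the map a strict contraction in the hyperbolic metric, so the parameters approach $\Gamma$ exponentially fast.

It follows that the joint density of $e_2,\dots,e_n$ is within a constant factor of the density of independent copies of $e=\epsilon-E-\Sigma$, with $\Sigma$ Cauchy$((m-1)\Gamma)$. The constant does not depend on $n$ or $r_x$.

Let $T_n$ be a product of $n$ independent matrices $\left(\begin{smallmatrix}e&-1\\1&0\end{smallmatrix}\right)$. The operator of Ref. [5] is the transition kernel of $\rho\mapsto1/(e-\rho)$, weighted by $|\rho|$. After conjugation by $(1+\rho^2)^{1/2}$, the weight of $n$ steps is $|T_nv|^{-1}$, with $v$ the unit vector along $(1,\rho_0)$. Its angular average is of order $\ln(2\|T_n\|)/\|T_n\|$. Hence

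$$
\Lambda=\lim_{n\to\infty}\langle\|T_n\|^{-1}\rangle^{1/n},\qquad\langle\|T_n\|^{-1}\rangle\le\Lambda^n,\tag{23}
$$

where the inequality follows from supermultiplicativity.

### 4.2. Localized phase

Suppose $m\Lambda<1$, and choose $\beta<1/2$ with $m\Lambda^{2\beta}<1$.

The variable $\phi_n$ is affine in $\phi_1$, with slope $(e_n,-1)\,T\,(e_2,1)^{\mathsf T}$, where $T$ is the product of the $n-3$ intermediate matrices. The density of $\phi_1$ is bounded. Moreover, $\langle|v_1e+v_2|^{-2\beta}\rangle\le C|v|^{-2\beta}$ for any real vector $v$. Averaging successively over $\phi_1$, $e_n$ and $e_2$, and using Jensen's inequality, we obtain

$$
\langle\mathcal W^\beta\mid r_x\rangle\le C\langle\|T_{n-3}\|^{-2\beta}\rangle\le C\Lambda^{2\beta(n-3)}.
$$

Fix $n$ so that $m^n$ times this bound is at most $1/2$. For $k\ge n$, iteration over $j$ blocks gives $\langle e^{\beta S_{jn}}\rangle\le m^k2^{-j}$. Thus $\lambda<0$.

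### 4.3. Delocalized phase

Suppose $m\Lambda>1$. We construct a path of exponentially growing weight, using an embedded branching process as in the theory of branching random walks [23].

Call a word a *seed* if it and its siblings have $|r|\le R$. Choose $R\ge1$ so that any word is a seed with probability at least $1/2$, conditionally on all deeper levels. The *offspring* of a seed are the seeds reached from it by $n$-step paths with $\mathcal W\ge4$.

*The mean number of offspring is large.* Start from a seed, so that the center of $\phi_1$ is bounded. On the event $|\phi_1|,|e_2|\le2$, the vector $(\phi_2,\phi_1)$ has length at most $6$. Its direction, determined by $e_2-1/\phi_1$, has density at least $c$ on the whole projective line.

If $\|T\|\ge200$, the directions that $T$ contracts by a factor of at least $100$ have measure at least $c/\|T\|$. With conditional probability at least $c$, the last step has $|e_n|\le2$ and $|e_n-\rho_{n-1}|\ge1$, and the siblings of the endpoint have $|r|\le R$. Then $|\phi_n|<1/2$ and the endpoint is a seed.

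The restriction $\|T\|\ge200$ costs only one step. If the preceding product has norm at least $600$, choose its next entry $e$ in $[0,1]$. Otherwise choose $e$ in a fixed interval of sufficiently large values. In both cases the new norm is at least $200$ and at most a constant times the old one.

A given path therefore produces an offspring with probability at least $c\langle\|T_{n-4}\|^{-1}\rangle$. By Eq. (23), we can fix $n$ so that the mean number $\mathcal N$ of offspring is at least $2$, whatever the values at the starting level.

*Lines of offspring survive.* Suppose two words at one level differ within their first $j$ letters. During the next $k-j-1$ steps, their descendants and the relevant side branches involve disjoint sets of potentials. Distinct offspring thus evolve independently for any prescribed number of generations, once $k$ is large.

For $\pi_*=m^{-2n}$, the bound $\mathcal N\le m^n$ gives

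$$
\langle(1-\pi_*)^{\mathcal N}\rangle\le1-2\pi_*+\tfrac12\pi_*^2m^{2n}\le1-\pi_*.
$$

By induction, a seed has descendants in generation $j$ with probability at least $\pi_*$.

*The weight grows on average.* Fix $\varepsilon>0$. From a seed, first follow all $m^{j_0}$ paths of $j_0$ steps. Choose $j_0$ with $(1-\pi_*/2)^{m^{j_0}}\le\varepsilon$. With probability at least $1-\varepsilon$, all these paths have weight above a constant depending on $j_0$ and $\varepsilon$. With probability at least $1-\varepsilon$, one of their endpoints is a seed whose line survives $j$ generations.

Take $j$ large and put $n_1=j_0+jn$. For large $k$, with probability at least $1-2\varepsilon$, we reach a seed in $n_1$ steps with $\ln\mathcal W\ge n_1/n$.

If this fails, follow a prescribed path for $n_1$ steps, and continue along it until the next seed. The extra duration has a geometric tail, and each $\ln\rho_i^2$ has uniformly bounded moments. The logarithm of this path's weight therefore has $L^2$ norm at most $Cn_1$.

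The conditional mean gain per cycle is thus at least

$$
n_1\big[(1-2\varepsilon)/n-C\sqrt\varepsilon\big],
$$

which is positive for small $\varepsilon$. Repeating the cycle and applying the martingale law of large numbers gives a path whose weight grows exponentially. On the other hand, $Z_{-N,0}/N\to\lambda$ almost surely, by the fourth-moment bound of Section 2.3. Hence $\lambda>0$, which proves (v).

Since $\lambda$ is continuous, every point at which $m\Lambda-1$ changes sign is a limit of critical points of the chains (1) as $k\to\infty$.

## 5. Summary

We have solved the localization transition of spin chains that share the tree geometry of the RRG model but have local disorder. The main conclusions are as follows.

- **The RRG model gives the limiting phase boundary.** For Cauchy disorder, its criterion $m\Lambda=1$ is recovered as the range of the disorder grows.
- **Its critical behavior is replaced at every finite range.** Equations (18)–(22) hold for all finite $k$. At a simple zero of $\lambda$ they give $\nu=2$ and $\ln N_\xi\sim(W_c-W)^{-1}$.
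- **The critical point is no longer localized.** The IPR is continuous, and the front advances as $\ln^2t$. Its motion is limited by atypically insulating stretches of the chain, which have no analog on the RRG.

The results have definite limits. Simplicity of the zero of $\lambda$ is proved only in the case of Eq. (17); in general we obtain the scaling laws in terms of $\lambda$, together with the Harris inequality. The Griffiths power law is derived as the tail of a scaling function, not at a fixed distance from the transition. Our assumptions exclude the box distribution, and we do not treat the random-field model of Refs. [11,12]. Finally, the chains contain a single front, so we make no claim about thermalization or about the universality class of generic MBL systems.
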